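\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand\Hc{\operatorname{HC}}
\newcommand\Hp{\operatorname{HP}}
\newcommand\cohom{\operatorname{H}}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\Max{\operatorname{Max}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\CC{\mathbb C}
\newcommand\KK{\mathbb K}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\mathbf k}
\newcommand\pp{\mathfrak p}
\newcommand\hW{\widehat W}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Traces and spectrum preserving morphisms]
{Traces and the periodic cyclic homology of spectrum preserving morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baum and Nistor that periodic
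cyclic homology is invariant under weakly spectrum preserving
morphisms of finite type algebras. The proof applies to every
morphism that induces a bijection on the rational Grothendieck groups
of finite dimensional representations. We put the irreducible
representations at a generic point in triangular form and take traces.
This identifies the map on homology, on a suitable ideal, with a
matrix of Jordan--H\"older multiplicities. The only homological
results used are excision, nilpotent invariance, and matrix
invariance. Combined with Lusztig's theorem on the asymptotic Hecke
algebra, this recovers the periodic cyclic homology of the
Iwahori-Hecke algebras $H_q$, for $q=1$ and for $q$ not a root of
unity.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\hW$ be an extended affine Weyl group. Its group algebra is the
member $q=1$ of the family of Iwahori-Hecke algebras $H_q$,
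$q\in\CC^*$, which occur in the representation theory of $p$-adic
groups when $q$ is a prime power. Lusztig \cite{LC2,LC3} constructed
morphisms $\phi_q$ from all these algebras to a single algebra $J$. He
showed that $\phi_q$ matches the irreducible representations of the
two algebras, in a triangular fashion, if $q=1$ or $q$ is not a root
of unity.

Baum and Nistor \cite{BN} deduced that, for these $q$, the map
\begin{equation*}
 (\phi_q)_*:\Hp_*(H_q)\to\Hp_*(J)
\end{equation*}
is bijective, and hence that $\Hp_*(H_q)\cong\Hp_*(\CC[\hW])$. The
passage from representations to homology is their main theorem
\cite[Theorems 7 and 8]{BN}: periodic cyclic homology takes ``weakly
spectrum preserving'' morphisms $\phi:L\to J$ of finite type
$\kk$-algebras to isomorphisms. The purpose of this paper is to give a
simpler proof of that theorem, with no additional hypotheses
(Theorem~\ref{thm.main}).

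The proof in \cite{BN} goes through Hochschild homology. Six
reductions lead to an inclusion of semi-primitive algebras over a
domain. Central polynomials and the Artin--Procesi theorem show that
these algebras are generically Azumaya, and their Hochschild homology
groups are compared after completion at a regular point. A comparison
theorem of Kazhdan, Nistor, and Schneider \cite[Theorem 8]{KNS} then
converts this local information into a statement about periodic cyclic
homology.

We use none of these tools. Our idea is the following. Suppose that
$\kk$ is a domain. Let $\rho_1,\ldots,\rho_r$ and
$\sigma_1,\ldots,\sigma_s$ be the irreducible representations of $L$
and $J$ over an algebraic closure of the field of fractions of $\kk$.
In suitable bases, $\sigma_j\circ\phi$ is block triangular, and
$\rho_i$ occurs some number $c_{ji}$ of times on its diagonal. After a
finite free extension of $\kk$, and after clearing denominators by
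passing to ideals $gL$ and $gJ$, the traces of these representations
compute the periodic cyclic homology of both algebras. A trace sees
only the diagonal blocks, so $\phi_*$ {\em is} the matrix $(c_{ji})$.
Evaluation at one closed point shows that this matrix is invertible.
Noetherian induction takes care of $L/gL\to J/gJ$.

Several ingredients come from earlier work. The induction by means of
excision, and the passage to ideals of the form $gJ$, are in
\cite{BN}. We remove the extension of $\kk$ by the classical transfer
argument; compare \cite{GHR} for the $K$-theory of division algebras
and \cite{TV} for related results on Azumaya algebras. Solleveld
\cite{Sol2} used algebraic families of representations to map the
Hochschild homology of Hecke algebras to that of commutative algebras.
Building on \cite{BN,KNS}, he also expressed the periodic cyclic
homology of a finite type algebra as the cohomology of a sheaf made
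from its irreducible representations \cite[Section 4]{Sol1}. That
description already suggests that only the rational Grothendieck
groups matter, so our contribution is the proof rather than the
slightly weaker hypothesis. The later applications known to us, for
example \cite{GE,Sol0}, quote the theorem from \cite{BN}, and we have
not found an earlier proof that avoids \cite{KNS}.

Sections 1--3 contain the definitions and some elementary lemmas. The
theorem is proved in Section~\ref{sec.comp} and applied to
Iwahori-Hecke algebras in Section~\ref{sec.Hecke}. For the application
we quote, as \cite{BN} does, theorems of Lusztig and Burghelea.

\section{Finite type algebras and their representations}

We first fix our conventions. Algebras are complex and need not have a
unit, and morphisms need not preserve units. The letter $\kk$ always
denotes a finitely generated, commutative, unital complex algebra, and
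$\Max(\kk)$ is its set of maximal ideals.

\begin{definition}
A $\kk$-algebra is {\em of finite type} if it is finitely generated as
a $\kk$-module.
\end{definition}

An irreducible representation is a simple module on which the algebra
does not act by zero. Recall that, for a two-sided ideal $I\subset A$,
restriction is a bijection from the classes of irreducible
representations of $A$ not vanishing on $I$ to the classes of
irreducible representations of $I$.

\begin{lemma}\label{lem.central}
An irreducible representation $V$ of a finite type $\kk$-algebra $A$
is finite dimensional and factors through $A/\pp A$ for exactly one
$\pp\in\Max(\kk)$.
\end{lemma}

\begin{proof}
Extend $V$ to the algebra with adjoined unit $A^+=A\oplus\kk$. It is
cyclic over $A^+$, hence finitely generated over $\kk$. By Nakayama's
lemma, $\pp V\ne V$ for some $\pp\in\Max(\kk)$. Since $\pp V$ is a
submodule, it vanishes, and $V$ is finite dimensional over
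$\kk/\pp=\CC$. Uniqueness holds because distinct maximal ideals
generate $\kk$.
\end{proof}

For any algebra $A$, let $R(A)$ be the $\QQ$-vector space with basis
the classes of finite dimensional irreducible representations. A
finite dimensional representation $V$ has a class $[V]\in R(A)$,
namely the sum of its composition factors, where those on which $A$
acts by zero are omitted. A morphism $\phi:L\to J$ gives, by
restriction, a linear map $\phi^*:R(J)\to R(L)$. The bijection
recalled above yields a natural exact sequence
\begin{equation}\label{eq.exact}
 0\to R(A/I)\to R(A)\to R(I)\to 0.
\end{equation}
If $A$ is a finite type $\kk$-algebra, Lemma~\ref{lem.central} yields
a decomposition
\begin{equation}\label{eq.fibers}
 R(A)=\bigoplus_{\pp\in\Max(\kk)}R(A/\pp A),
\end{equation}
which is natural for $\kk$-linear morphisms.

\section{Spectrum preserving morphisms and $R$-isomorphisms}

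We now recall the morphisms introduced in \cite{BN} and isolate the
one property of them that we need. The set $\Prim(A)$ of primitive
ideals consists of the kernels of the irreducible representations
of $A$.

\begin{definition}
Let $\phi:L\to J$ be a $\kk$-linear morphism of finite type
$\kk$-algebras.
\begin{enumerate}
\item It is {\em spectrum preserving} if, for each
$\mathfrak P\in\Prim(J)$, exactly one primitive ideal of $L$ contains
$\phi^{-1}(\mathfrak P)$, and the map $\Prim(J)\to\Prim(L)$ so defined
is bijective.
\item It is {\em weakly spectrum preserving} if there are chains of
ideals $0=L_0\subset\dots\subset L_n=L$ and
$0=J_0\subset\dots\subset J_n=J$, with $\phi(L_i)\subset J_i$, for
which all the maps $L_i/L_{i-1}\to J_i/J_{i-1}$ are spectrum
preserving.
\item It is an {\em $R$-isomorphism} if $\phi^*:R(J)\to R(L)$ is
bijective.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.wsp}
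Every weakly spectrum preserving morphism is an $R$-isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq.exact} and the five lemma, we may assume that $\phi$ is
spectrum preserving. Let $V$ be an irreducible representation of $J$,
with kernel $\mathfrak P$. The finite dimensional algebra
$L/\phi^{-1}(\mathfrak P)$ acts faithfully on $V$, so its irreducible
representations are the composition factors of $V$ with non-zero
action. By hypothesis it has exactly one, say $V'$. Thus
$\phi^*[V]$ is a positive multiple of $[V']$. Finite dimensional
irreducible representations are determined by their kernels, so
$V\mapsto V'$ is a bijection between the bases of $R(J)$ and $R(L)$.
\end{proof}

For non-unital algebras one may instead impose condition (1) on
$L^+\to J^+$, as is also done in \cite{BN}. The lemma holds with that
convention too, by \eqref{eq.exact} applied to $L\subset L^+$ and
$J\subset J^+$.

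\begin{lemma}\label{lem.stable}
Let $\phi:L\to J$ be an $R$-isomorphism and $I\subset\kk$ an ideal.
Then $L/IL\to J/IJ$ and $IL\to IJ$ are $R$-isomorphisms.
\end{lemma}

\begin{proof}
The map $\phi^*$ is bijective on each summand of \eqref{eq.fibers},
and $R(A/IA)$ is the sum of the summands with $\pp\supset I$. This
proves the first assertion. The second follows from it by
\eqref{eq.exact}.
\end{proof}

\section{Periodic cyclic homology and traces}

We compute $\Hp_*(A)$, always over $\CC$, from the periodic cyclic
bicomplex \cite[Section 5.1]{Loday}. Its terms are the tensor powers
$A^{\otimes p+1}$, and its differentials $b$, $-b'$, $1-t$, and
$\sum t^i$ are built from the multiplication of $A$ and the signed
cyclic permutation $t$. No unit is needed. The {\em generalized trace}
\begin{equation}\label{eq.trace}
 \Tr(x^0\otimes\dots\otimes x^p)=\sum_{i_0,\ldots,i_p}
 x^0_{i_0i_1}\otimes x^1_{i_1i_2}\otimes\dots\otimes x^p_{i_pi_0}
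\end{equation}
is a morphism from the bicomplex of $M_n(A)$ to that of $A$. We shall
use three standard facts, valid for arbitrary complex algebras.

\begin{theorem}\label{thm.standard}
Let $I$ be a two-sided ideal of an algebra $A$.
\begin{enumerate}
\item[(i)] {\rm (Cuntz--Quillen \cite{CQ})} There is a natural exact
sequence
\[
 \dots\to\Hp_p(I)\to\Hp_p(A)\to\Hp_p(A/I)\to\Hp_{p-1}(I)\to\dots
\]
\item[(ii)] {\rm (Goodwillie \cite{Goodwillie})} If $I$ is nilpotent,
then $\Hp_*(A)\to\Hp_*(A/I)$ is bijective.
\item[(iii)] The map $\Tr_*:\Hp_*(M_n(A))\to\Hp_*(A)$ is bijective.
\end{enumerate}
\end{theorem}

For unital $A$, part (iii) is Morita invariance
\cite[Sections 1.2, 2.2, 5.1]{Loday}. The general case follows by
adjoining a unit and applying (i). Part (i) also shows that $\Hp_*$
commutes with finite products, and (ii) shows that it vanishes on
nilpotent algebras. We call a morphism an {\em $\Hp$-isomorphism} if
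it induces a bijection on $\Hp_*$.

\begin{lemma}\label{lem.nil}
A morphism $\alpha:A\to B$ whose kernel is nilpotent and whose image
contains some power $B^n$ is an $\Hp$-isomorphism.
\end{lemma}

\begin{proof}
The map $A\to\alpha(A)$ is an $\Hp$-isomorphism by (ii). Both
$\alpha(A)$ and $B$ contain $B^n$ as an ideal with nilpotent quotient.
By (i) and (ii), the inclusions of $B^n$ in them are
$\Hp$-isomorphisms, and hence so is $\alpha(A)\subset B$.
\end{proof}

For a morphism $\rho:A\to M_n(B)$, we put
\[
 \rho_\sharp:=\Tr_*\circ\rho_*:\Hp_*(A)\to\Hp_*(B).
\]
Like an ordinary character, $\rho_\sharp$ is additive.

\begin{lemma}\label{lem.triangular}
If $\rho$ is block upper triangular, with diagonal blocks
$\rho_1,\ldots,\rho_l$, then
$\rho_\sharp=(\rho_1)_\sharp+\dots+(\rho_l)_\sharp$.
\end{lemma}

\begin{proof}
This holds already on chains. Let $\beta(i)$ be the number of the
block containing the index $i$. For block upper triangular matrices, a
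term of \eqref{eq.trace} vanishes unless
$\beta(i_0)\le\beta(i_1)\le\dots\le\beta(i_p)\le\beta(i_0)$, that is,
unless all its indices lie in one block.
\end{proof}

The last lemma will allow us to extend scalars.

\begin{lemma}\label{lem.transfer}
Let $\kk'$ be a commutative unital $\kk$-algebra that is free of
finite rank $d\ge1$ over $\kk$. Let $\alpha:A\to B$ be a morphism of
$\kk$-algebras. If $\alpha\otimes1:A\otimes_\kk\kk'\to
B\otimes_\kk\kk'$ is an $\Hp$-isomorphism, then so is $\alpha$.
\end{lemma}

\begin{proof}
The unit $\kk\to\kk'$ and the regular representation
$\kk'\to M_d(\kk)$ give morphisms
\[
 A\xrightarrow{\ \iota\ }A\otimes_\kk\kk'
 \xrightarrow{\ \lambda\ }M_d(A),
\]
natural in $A$. Their composition is the diagonal embedding, so
$\lambda_\sharp\circ\iota_*$ is multiplication by $d$, by
Lemma~\ref{lem.triangular}. Thus $\iota_*$ and $d^{-1}\lambda_\sharp$
exhibit $\alpha_*$ as a direct summand of $(\alpha\otimes1)_*$.
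\end{proof}

\section{The comparison theorem}\label{sec.comp}

We first prove the theorem on a non-empty open subset of an
irreducible base. The general case will follow at once.

\begin{proposition}\label{prop.generic}
Let $\kk$ be an integral domain and $\phi:L\to J$ an $R$-isomorphism
of finite type $\kk$-algebras. Then $gL\to gJ$ is an $\Hp$-isomorphism
for some non-zero $g\in\kk$.
\end{proposition}

\begin{proof}
Let $\KK$ be the field of fractions of $\kk$ and $\overline\KK$ an
algebraic closure of $\KK$.

\smallskip
{\em Step 1.} We choose matrices. Let $\rho_1,\ldots,\rho_r$ be the
distinct irreducible representations of the finite dimensional
$\overline\KK$-algebra $L\otimes_\kk\overline\KK$, written in matrix
form, of sizes $n_1,\ldots,n_r$. By Wedderburn's theorem,
\begin{equation}\label{eq.rho}
 \rho=(\rho_1,\ldots,\rho_r):L\otimes_\kk\overline\KK\to
 \prod_iM_{n_i}(\overline\KK)
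\end{equation}
is onto and has nilpotent kernel. Define
$\sigma=(\sigma_1,\ldots,\sigma_s)$, with sizes $m_1,\ldots,m_s$, in
the same way for $J$. (We allow $r=0$ and $s=0$.) For each $\sigma_j$
we use a basis adapted to a composition series of
$\sigma_j\circ\phi$, chosen so that
\begin{quote}
$(T)$\ \ $\sigma_j\circ\phi$ is block upper triangular, and each
diagonal block is either zero or equal to one of the $\rho_i$.
\end{quote}
Let $c_{ji}$ be the number of blocks equal to $\rho_i$, and let
$c=(c_{ji})$.

Since $L$ and $J$ are finitely generated $\kk$-modules, the entries of
all the matrices in $\rho(L)$ and $\sigma(J)$ lie in one finite
extension $\KK'=\KK(\theta)$. Multiplying $\theta$ by a non-zero
element of $\kk$, we may assume that its monic minimal polynomial has
coefficients in $\kk$. Then $\kk':=\kk[\theta]$ is a domain, it is
free of finite rank over $\kk$, and $\kk'\otimes_\kk\KK=\KK'$. Put
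\[
 L'=L\otimes_\kk\kk',\quad J'=J\otimes_\kk\kk',\quad
 P=\prod_iM_{n_i}(\kk'),\quad Q=\prod_jM_{m_j}(\kk').
\]
The map $\rho:L'\otimes_\kk\KK\to P\otimes_\kk\KK$ becomes
\eqref{eq.rho} after the field extension $\KK'\subset\overline\KK$. It
is therefore onto, with nilpotent kernel. The same holds for
$\sigma:J'\otimes_\kk\KK\to Q\otimes_\kk\KK$.

\smallskip
{\em Step 2.} We clear denominators. The finitely generated
$\kk$-modules $\rho(L')$ and $P$ have the same $\KK$-span, as do
$\sigma(J')$ and $Q$. The $\kk$-torsion submodules of $L'$ and $J'$
are also finitely generated. Hence there is a non-zero $f\in\kk$ that
annihilates these two torsion submodules and satisfies
\begin{equation}\label{eq.f}
 f\rho(L')\subset P,\quad fP\subset\rho(L'),\qquad
 f\sigma(J')\subset Q,\quad fQ\subset\sigma(J').
\end{equation}
Let $g=f^2$. If $x\in L'$ and $gx$ is torsion, then $x$ is torsion, so
$gx=0$. Thus $gL'$ embeds in $L'\otimes_\kk\KK$, and the kernel of
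$\rho$ on $gL'$ is nilpotent. Moreover, \eqref{eq.f} gives
\[
 (fP)^3=f^3P\subset\rho(gL')\subset fP=\prod_iM_{n_i}(f\kk').
\]
By Lemma~\ref{lem.nil}, $\rho:gL'\to fP$ is an $\Hp$-isomorphism. For
the same reason, so is $\sigma:gJ'\to fQ$.

\smallskip
{\em Step 3.} We take traces. Consider the diagram
\begin{equation}\label{eq.square}
\begin{CD}
 \Hp_*(gL') @>{(\phi\otimes1)_*}>> \Hp_*(gJ')\\
 @V{((\rho_i)_\sharp)_i}VV @VV{((\sigma_j)_\sharp)_j}V\\
 \Hp_*(f\kk')^{r} @>{c}>> \Hp_*(f\kk')^{s}.
\end{CD}
\end{equation}
It commutes by $(T)$ and Lemma~\ref{lem.triangular}. Its vertical
arrows are bijective by Step~2 and Theorem~\ref{thm.standard}(iii).

\smallskip
{\em Step 4.} We show that $c$ is invertible. By the Nullstellensatz,
there is a unital morphism $\chi:\kk'[f^{-1}]\to\CC$. Let
$\pp=\kk\cap\ker\chi$, a maximal ideal of $\kk$. By \eqref{eq.f},
$\rho$ maps $L'[f^{-1}]$ onto $P[f^{-1}]$. The kernel is nilpotent,
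because $L'[f^{-1}]$ is torsion free and so embeds in
$L'\otimes_\kk\KK$. Tensoring with $\CC$ along $\chi$ gives a
surjection
\[
 (\bar\rho_1,\ldots,\bar\rho_r):L/\pp L\to\prod_iM_{n_i}(\CC).
\]
Its kernel is the image of the previous kernel, by right exactness,
and hence is nilpotent. So $\bar\rho_1,\ldots,\bar\rho_r$ are the
distinct irreducible representations of $L/\pp L$. Likewise,
$\bar\sigma_1,\ldots,\bar\sigma_s$ are those of $J/\pp J$. Applying
$\chi$ to the entries of the matrices in $(T)$, we find
\[
 \phi^*[\bar\sigma_j]=\sum_ic_{ji}[\bar\rho_i].
\]
The map $\phi^*:R(J/\pp J)\to R(L/\pp L)$ is bijective by
Lemma~\ref{lem.stable}. Hence $r=s$ and $c$ is invertible over $\QQ$.

\smallskip
It now follows from \eqref{eq.square} that $gL'\to gJ'$ is an
$\Hp$-isomorphism. Since $\kk'$ is free over $\kk$, we have
$gL'=(gL)\otimes_\kk\kk'$ and $gJ'=(gJ)\otimes_\kk\kk'$.
Lemma~\ref{lem.transfer} completes the proof.
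\end{proof}

We can now prove the comparison theorem. Its second assertion is
\cite[Theorems 7 and 8]{BN}.

\begin{theorem}\label{thm.main}
If $\phi:L\to J$ is an $R$-isomorphism of finite type $\kk$-algebras,
then $\phi_*:\Hp_*(L)\to\Hp_*(J)$ is bijective. In particular, this
holds if $\phi$ is spectrum preserving or weakly spectrum preserving.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.wsp}, it suffices to prove the first assertion. It
is trivial for $\kk=0$. Let $\kk\ne0$. By Noetherian induction, we may
assume the assertion over $\kk/I$ for every ideal $I\ne0$.

We claim that $gL\to gJ$ is an $\Hp$-isomorphism for some non-zero
$g\in\kk$. If $\kk$ is a domain, this is
Proposition~\ref{prop.generic}. Otherwise, choose non-zero $g$ and $h$
with $gh=0$. By Lemma~\ref{lem.stable}, $gL\to gJ$ is an
$R$-isomorphism of finite type $\kk/(h)$-algebras, and the induction
hypothesis proves the claim.

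The map $L/gL\to J/gJ$ is also an $\Hp$-isomorphism, by
Lemma~\ref{lem.stable} and the induction hypothesis for $\kk/(g)$.
The theorem follows from Theorem~\ref{thm.standard}(i) and the five
lemma.
\end{proof}

\section{Application to Iwahori-Hecke algebras}\label{sec.Hecke}

Let $(W,S)$ be an affine Weyl group, with length function $l$, and let
$q\in\CC^*$. The Iwahori-Hecke algebra $H_q$ has a basis $T_x$,
$x\in W$, subject to
\[
 T_xT_y=T_{xy}\ \text{ if } l(xy)=l(x)+l(y),\qquad
 (T_s-q)(T_s+1)=0\ \text{ if } s\in S.
\]
From now on, $J$ is the asymptotic Hecke algebra of $W$ and
$\phi_q:H_q\to J$ is Lusztig's morphism, for a fixed square root of
$q$ \cite{LC2}. The algebra $J$ is a finite direct sum of ideals
$J^{(i)}$, indexed by the values of Lusztig's $a$-function. For an
irreducible representation $V$ of $J$, let $a(V)$ be the unique $i$
with $J^{(i)}V\ne0$. These constructions depend only on $(W,S)$, so
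they commute with its automorphisms.

We need the following result; see \cite[Proposition 1.6, Theorem 3.4,
Corollary 3.6]{LC3} and \cite[Theorem 8.1]{Asterisque}.

\begin{theorem}[Lusztig]\label{thm.Lusztig}
The center $Z$ of $H_q$ is finitely generated, $\phi_q(Z)$ is central
in $J$, and $H_q$ and $J$ are finitely generated $Z$-modules. If $q=1$
or $q$ is not a root of unity, there is a bijection $V\mapsto M_V$
from the irreducible representations of $J$ to those of $H_q$ with the
following property. The restriction of $V$ along $\phi_q$ has $M_V$ as
a composition factor exactly once, and its other composition factors
are of the form $M_{V'}$ with $a(V')<a(V)$.
\end{theorem}

For these $q$ the matrix of $\phi_q^*$ is unitriangular, so $\phi_q$
is an $R$-isomorphism.

We also want to treat extended groups $\hW=W\rtimes\Omega$, where
$\Omega$ acts by automorphisms of $(W,S)$. We take $\Omega$ to be
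finitely generated and virtually abelian. This includes the groups
attached to root data and, by Bieberbach's theorem, every $\hW$ that
acts properly and isometrically on a Euclidean space. The
Iwahori-Hecke algebra and the asymptotic algebra of $\hW$ are
$\widehat H_q=H_q\rtimes\Omega$ and $\widehat J=J\rtimes\Omega$, and
Lusztig's morphism is $\widehat\phi_q=\phi_q\rtimes\Omega$.

\begin{theorem}\label{thm.Hecke}
If $q=1$ or $q$ is not a root of unity, then
$(\widehat\phi_q)_*:\Hp_*(\widehat H_q)\to\Hp_*(\widehat J)$ is
bijective. Consequently,
\[
 (\widehat\phi_1)_*^{-1}\circ(\widehat\phi_q)_*:
 \Hp_*(\widehat H_q)\to\Hp_*(\CC[\hW])
\]
is an isomorphism.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.main}, we need only show that $\widehat\phi_q$ is
an $R$-isomorphism. We have seen this for trivial $\Omega$.

In general, choose a normal abelian subgroup $\Lambda\subset\Omega$ of
finite index that acts trivially on $W$, and put
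$\kk=(Z\otimes\CC[\Lambda])^{\Omega/\Lambda}$. This algebra maps to
the centers of $\widehat H_q$ and $\widehat J$. By Noether's theorem
on invariants of finite groups, it is finitely generated and
$Z\otimes\CC[\Lambda]$ is a finitely generated $\kk$-module. So
$\widehat\phi_q$ is a morphism of finite type $\kk$-algebras.

We describe the irreducible representations by Clifford theory
\cite{Clifford}. Let $V$ be an irreducible representation of $A=J$ or
$A=H_q$. Its stabilizer $\Omega_V$ has finite index and acts
projectively on $V$, by operators $u_\omega$ with
$u_\omega xu_\omega^{-1}=\omega(x)$ on $V$ for $x\in A$. The
irreducible representations of $A\rtimes\Omega$ are
\[
 \Ind(V\otimes U):=
 \Ind_{A\rtimes\Omega_V}^{A\rtimes\Omega}(V\otimes U),
\]
each occurring once. Here $V$ runs through representatives of the
$\Omega$-orbits, and $U$ through the finite dimensional irreducible
projective representations of $\Omega_V$ with multiplier inverse to
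that of $u$.

Now let $V$ be an irreducible representation of $J$. Among its
composition factors over $H_q$, only $M_V$ occurs in no $V'$ with
$a(V')<a(V)$. Hence $V\mapsto M_V$ is $\Omega$-equivariant, and $V$
and $M_V$ have the same stabilizer. The operators $u_\omega$ preserve
the socle filtration of $V$ over $H_q$. Since $M_V$ occurs once, it is
an isotypic component of one layer of this filtration. The $u_\omega$
therefore act on $M_V$, with the same multiplier as on $V$. It follows
that
\[
 \Ind(V\otimes U)\longmapsto\Ind(M_V\otimes U)
\]
is a bijection between the bases of $R(\widehat J)$ and
$R(\widehat H_q)$. The same filtration shows that
$\widehat\phi_q^{\,*}[\Ind(V\otimes U)]$ is $[\Ind(M_V\otimes U)]$
plus classes $[\Ind(M_{V'}\otimes U')]$ with $a(V')<a(V)$. Thus
$\widehat\phi_q^{\,*}$ is again unitriangular, and hence bijective.
\end{proof}

It remains to compute the homology of the group algebra, for which we
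follow \cite{BN}. Let $G$ be a group and $G_x$ the centralizer of
$x\in G$. Write $\langle G\rangle'$ and $\langle G\rangle''$ for sets
of representatives of the conjugacy classes of finite and of infinite
order. Burghelea's theorem \cite{Burghelea} states that
\begin{equation}\label{eq.Burghelea}
 \Hc_p(\CC[G])\cong
 \bigoplus_{x\in\langle G\rangle'}\bigoplus_{n\ge0}
 \cohom_{p-2n}(G_x;\CC)\ \oplus
 \bigoplus_{x\in\langle G\rangle''}\cohom_p(G_x/x^\ZZ;\CC).
\end{equation}
The periodicity operator respects the decomposition by conjugacy
classes, and on the classes of finite order it is the evident
projection.

\begin{theorem}
Suppose that $\hW$ acts properly and isometrically on a Euclidean
space $E$. Then the periodicity operator
$\Hc_{p+2}(\CC[\hW])\to\Hc_p(\CC[\hW])$ is bijective for
$p\ge\dim E$. If $q=1$ or $q$ is not a root of unity, then, for
all $p$,
\[
 \Hp_p(\widehat H_q)\cong
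 \bigoplus_{x\in\langle\hW\rangle'}\bigoplus_{n\in\ZZ}
 \cohom_{p-2n}(\hW_x;\CC)\cong
 \bigoplus_{x\in\langle\hW\rangle'}\bigoplus_{n\in\ZZ}
 \cohom_{p-2n}(E/\hW_x;\CC).
\]
\end{theorem}

\begin{proof}
By Bieberbach's theorem, $\hW_x$ has a free abelian subgroup of finite
index and of rank at most $\dim E$. Its complex homology therefore
vanishes in degrees $>\dim E$. If $x$ has infinite order, the rank
drops by one in $\hW_x/x^\ZZ$, whose homology thus vanishes in degrees
$\ge\dim E$. The first assertion now follows from
\eqref{eq.Burghelea}. It implies that
$\Hp_p(\CC[\hW])\cong\Hc_p(\CC[\hW])$ for $p\ge\dim E$. Together with
Theorem~\ref{thm.Hecke} and periodicity, this gives the first
isomorphism. The second holds because $E$ is contractible and $\hW_x$
acts properly on it.
\end{proof}

\end{document}
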